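\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\WF}{\operatorname{WF}}

\begin{document}

\title[Sources with algebraic singularities]{The Agranovsky--Quinto conjecture for sources with algebraic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In thermo- and photoacoustic tomography one records, on a set $S\subset\R^d$, the wave produced by a compactly supported initial pressure $f$. Equivalently, one records the spherical means of $f$ with centers on $S$. Agranovsky and Quinto conjectured in 1996 that a nonzero $f$ can produce zero data only if $S$ lies, apart from an algebraic set of codimension at least two, in a translate of the zero set of a homogeneous harmonic polynomial. They proved this for $d=2$.

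We prove the conjecture in every dimension for sources whose analytic singularities are conormal to algebraic varieties not tangent to the hyperplane at infinity. A Sobolev version of the theorem covers all discontinuous piecewise Lipschitz sources with smooth closed interfaces of this kind. Nothing is assumed about $S$, and no convexity or symmetry is required of $f$. The vertex of the cone is computed from the singularities of $f$. The conjecture for arbitrary compactly supported sources is not settled here.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The basic model of thermo- and photoacoustic tomography is the Cauchy problem
\begin{equation}\label{E:wave}
u_{tt}=\Delta u\quad\text{in }\R\times\R^d,\qquad u(0,x)=f(x),\quad u_t(0,x)=0,
\end{equation}
with a compactly supported source $f$ and $d\ge2$. Detectors placed on a set $S\subset\R^d$ measure $u(t,x)$ for $x\in S$, and one wants to find $f$. The same information is carried by the spherical means
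\[
\int_{\mathbb{S}^{d-1}}f(x+r\tau)\,d\tau,\qquad x\in S,\quad r>0.
\]

When $S$ is a sphere around the source, the observation operator $f\mapsto u|_{\R\times S}$ is well understood. Kuchment and Kunyansky \cite{KK24} have described its range even when the data are collected for only half of the usual time. For general $S$, in contrast, it is not known when this operator is injective. This is one of the oldest open problems of the subject (see the survey \cite{KK08}). It amounts to describing the \textbf{stationary set} $S[f]$, which consists of the points where the wave (\ref{E:wave}) vanishes at all times.

Let $Y$ be a nonzero homogeneous harmonic polynomial and let $a\in\R^d$. We call $a+Y^{-1}(0)$ a \textbf{harmonic cone}. By the Funk--Hecke formula, this cone is stationary for every source of the form
\begin{equation}\label{E:example}
f(x)=Y(x-a)\,\varphi(|x-a|).
\end{equation}
Agranovsky and Quinto proposed that all stationary hypersurfaces lie in such cones.

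\begin{conjecture}[\cite{AQ96}; see also \cite{A15}]
If $f\neq0$ has compact support, then $S[f]$ is contained in the union of a harmonic cone and an algebraic set of dimension at most $d-2$.
\end{conjecture}

For $d=2$ this was proved in \cite{AQ96}, answering a question of Lin and Pinkus \cite{LP}. In higher dimensions it was proved in \cite{AQ01} for sources whose support is a finite set or a finite union of disjoint balls. The cones that can be stationary were determined in \cite{AVZ}, and further algebraic properties of stationary sets were found in \cite{A00}. The difficulty is therefore to show that a stationary hypersurface is a cone at all. For sources with convex support it is known to be ruled \cite{AK05,AQ06}. In $\R^3$, Agranovsky \cite{A15} showed that an analytically ruled stationary surface without parallel rulings is a finite union of cones, and left open whether their vertices coincide.

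These arguments rely on the shape of the support of $f$, or on a geometric assumption about $S$. They do not cover the usual models of tomography, such as a piecewise smooth function with jumps across several overlapping closed surfaces. Here we prove the conjecture for such sources, in all dimensions, provided the surfaces are algebraic and satisfy a generic condition at infinity.

The proof takes place in $\C^d$. It is known that singularities of $f$ must cancel at points that are mirror images in a tangent plane of $S[f]$ (see \cite{AQ96,SU13}). We show that a ray carrying a singularity cannot cross the complexified hypersurface transversally at a non-real point. As a result, the mirror symmetry extends to the Zariski closure of the wave front set. Together with a classical theorem of Chasles on parallel tangents, this forces all asymptotic hyperplanes of $S[f]$ through one point. An integral identity, valid for every source, then shows that the hypersurface is a cone.

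The main theorem is stated in Section \ref{S:statement}, and the tools are collected in Section \ref{S:prelim}. Section \ref{S:criterion} contains the criterion for being a cone, and Section \ref{S:vertex} locates the vertex. The main theorem and its corollaries are derived in Section \ref{S:main}. One longer proof is deferred to Section \ref{S:proofs}.

\section{Formulation of the problem and of the result}\label{S:statement}

Throughout, $f$ is a nonzero real distribution with compact support in $\R^d$. For $z,w\in\C^d$ we put $z\cdot w=\sum z_jw_j$ and $z^2=z\cdot z$, while $|z|$ is the Hermitian norm. The stationary set of a distribution is
\[
S[f]:=\{x\in\R^d:\ \langle f(y),\varphi((x-y)^2)\rangle=0\text{ for all }\varphi\in C^\infty(\R)\}.
\]

We write $\WF_\sigma f$ for the wave front set of $f$ in the sense of the Sobolev space $H^\sigma$ if $\sigma\in\R$, in the $C^\infty$ sense if $\sigma=\infty$, and in the analytic sense if $\sigma=A$. All of these sets lie in $\WF_Af$. Since $f$ is real, they are invariant under $(y,\xi)\mapsto(y,-\xi)$.

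Let $M\subsetneq\C^d$ be an irreducible algebraic variety. Its \textbf{conormal variety} $N^*M$ is the closure of the set of pairs $(y,\xi)$ such that $y$ is a regular point of $M$ and $\xi\cdot w=0$ for all $w\in T_yM$. It is an irreducible variety of dimension $d$, conic in $\xi$, on which the form $\xi\cdot dy$ vanishes.

\begin{definition}\label{D:admissible}
The variety $M$ is \textbf{admissible} if there is a constant $C$ such that
\begin{equation}\label{E:admissible}
|\xi\cdot y|\le C|\xi|\qquad\text{for all }(y,\xi)\in N^*M.
\end{equation}
An \textbf{admissible domain} is a bounded domain in $\R^d$ with smooth real-analytic boundary, each component of which lies in an admissible variety.
\end{definition}

Condition (\ref{E:admissible}) says that the hyperplane at infinity is not a limit of hyperplanes tangent to $M$.

\begin{remark}\label{R:generic}
Points and affine subspaces are admissible. So are the components of $\{G=0\}$, if $G$ is a polynomial of degree $q$ whose leading form has no critical points in $\C^d\setminus\{0\}$. Indeed, for large $y$ with $G(y)=0$ we have $|\nabla G|\ge c|y|^{q-1}$ and $y\cdot\nabla G=y\cdot\nabla G-qG=O(|y|^{q-1})$, and for bounded $y$ the estimate (\ref{E:admissible}) is trivial. This covers all ellipsoids, and a generic polynomial of each degree. In particular, every smooth bounded domain can be approximated in $C^\infty$ by admissible ones.
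\end{remark}

\begin{definition}\label{D:class}
The source $f$ has \textbf{algebraic singularities} if, for at least one $\sigma\in\R\cup\{\infty,A\}$,
\begin{enumerate}
\item $\WF_\sigma f$ lies in the union of the conormal varieties of finitely many admissible varieties;
\item the unit vectors $\omega$ such that $(y,\omega)\in\WF_\sigma f$ for some $y$ do not all lie in a proper algebraic subset of $\mathbb{S}^{d-1}$.
\end{enumerate}
\end{definition}

For $\sigma=A$ the second condition holds automatically. Indeed, if $y$ maximizes $y\cdot\omega$ on the support of $f$, then $(y,\omega)\in\WF_Af$ by \cite[Theorem 8.5.6]{Hor}. For $\sigma\in\R$ both conditions are unaffected by adding to $f$ an arbitrary compactly supported element of $H^\sigma$.

\begin{theorem}\label{T:main}
Let $d\ge2$, and let $f$ have algebraic singularities. Then there are a point $a\in\R^d$, a homogeneous polynomial $\Pi$ dividing a nonzero homogeneous harmonic polynomial, and an algebraic set $V$ of dimension at most $d-2$, such that
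\[
S[f]=\bigl(a+\Pi^{-1}(0)\bigr)\cup V.
\]
In particular, the Agranovsky--Quinto conjecture holds for $f$. One can take for $a$ the centroid (\ref{E:centroid}) defined below.
\end{theorem}

The polynomial $\Pi$ may be constant, in which case $S[f]=V$. In the next statement $\chi_D$ is the characteristic function of $D$, and all sums are finite.

\begin{corollary}\label{C:classes}
The conclusion of Theorem \ref{T:main} holds for each of the following sources:
\begin{enumerate}
\item[(a)] $f=\sum b_j\chi_{D_j}\ne0$, where each $D_j$ is an admissible domain or a convex polytope, and $b_j$ is real-analytic near $\overline{D_j}$;
\item[(b)] $f=b_0+\sum b_j\chi_{D_j}$, where the $D_j$ are admissible domains, all $b_j$ are Lipschitz, $b_0$ has compact support, and $f$ does not coincide almost everywhere with a Lipschitz function;
\item[(c)] the sum of a nonzero finitely supported distribution and a compactly supported $L^2$ function.
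\end{enumerate}
\end{corollary}

For the first two kinds of sources we obtain a complete description of the observation surfaces that provide uniqueness.

\begin{corollary}\label{C:uniqueness}
For a nonempty $C^1$ hypersurface $S\subset\R^d$, however small, the following are equivalent:
\begin{enumerate}
\item $S$ is not contained in a harmonic cone;
\item the data on $S$ distinguish any two different functions of the form $\sum b_j\chi_{D_j}$, with $b_j$ and $D_j$ as in (a);
\item any two functions of the form $b_0+\sum b_j\chi_{D_j}$, with $b_j$ and $D_j$ as in (b), that have the same data on $S$ differ by a Lipschitz function, and thus have the same jumps.
\end{enumerate}
\end{corollary}

\section{Preliminary constructions}\label{S:prelim}

In this section and the next, no assumption is made about the singularities of $f$.

\subsection{The polynomial of a stationary set}

The contents of this subsection are known \cite{AQ96,LP}; we include the short proofs. Consider the polynomials
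\[
Q_k(x):=\langle f(y),((x-y)^2)^k\rangle,\qquad k=0,1,2,\dots.
\]
Polynomials are dense in $C^\infty(\R)$, so $S[f]$ is the set of common real zeros of the $Q_k$. They are not all zero, because $f*e^{-|x|^2}\ne0$. Let $P\in\R[x]$ be their greatest common divisor. Then
\begin{equation}\label{E:decomposition}
S[f]=\{x\in\R^d:P(x)=0\}\cup V,
\end{equation}
where $V$ is the set of common real zeros of the coprime polynomials $Q_k/P$, so that $\dim V\le d-2$. Also, for $z\in\C^d$ and every entire function $\varphi$,
\begin{equation}\label{E:complex_center}
P(z)=0\quad\Longrightarrow\quad\langle f(y),\varphi((z-y)^2)\rangle=0.
\end{equation}
If $P$ is constant, Theorem \ref{T:main} is trivial. We thus assume that $m:=\deg P\ge1$, and expand $P$ into homogeneous parts:
\[
P=P_m+P_{m-1}+\dots+P_0.
\]

\begin{proposition}\label{P:top}
The form $P_m$ divides a nonzero homogeneous harmonic polynomial and has no multiple factors. Each irreducible factor of $P_m$ in $\R[x]$ vanishes at some real unit vector $v$ with $\nabla P_m(v)\ne0$.
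\end{proposition}

\begin{proof}
Since $\Delta Q_k=2k(2k+d-2)Q_{k-1}$, the first nonzero $Q_k$ is harmonic. Its leading form $Y$ is harmonic and is divisible by $P_m$.

Every nonconstant real divisor $G$ of $Y$ changes sign \cite{BC}. Indeed, if $Y=GH$, then $\deg H<\deg Y$, and so
\[
0=\int_{\mathbb{S}^{d-1}}YH=\int_{\mathbb{S}^{d-1}}GH^2.
\]
Hence $P_m$ has no multiple factors, and the real zero set of each of its irreducible factors has dimension $d-1$. The set $\{P_m=0,\ \nabla P_m=0\}$ has smaller dimension, which gives the last assertion.
\end{proof}

\subsection{Reflection of singular rays}

Let
\[
\Sigma:=\{\omega\in\C^d:\ \omega^2=1\}
\]
be the complex unit sphere. We think of $(y,\omega)\in\C^d\times\Sigma$ as the ray $t\mapsto y+t\omega$. A triple $(y,\omega,t)\in\C^d\times\Sigma\times\C$ will be called a \textbf{collision} if, with $x=y+t\omega$ and $\nu=\nabla P(x)$,
\[
P(x)=0,\qquad\omega\cdot\nu\neq0,\qquad\nu^2\ne0.
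\]
The \textbf{reflected ray} $\mathcal{R}(y,\omega,t)=(y',\omega')\in\C^d\times\Sigma$ is defined by
\begin{equation}\label{E:reflection}
\omega'=\omega-2\,\frac{\omega\cdot\nu}{\nu^2}\,\nu,\qquad y'=x-t\omega'.
\end{equation}
These formulas do not change if $\nu$ is multiplied by a nonzero number. Note that $(y',\omega',t)$ is again a collision and that $\mathcal{R}(y',\omega',t)=(y,\omega)$.

Fix $\sigma\in\R\cup\{\infty,A\}$, and consider the set of singular rays
\[
\mathcal{W}:=\{(y,\omega)\in\WF_\sigma f:\ |\omega|=1\}.
\]
We will use two standard facts of microlocal analysis.

\smallskip
\noindent\textbf{The FBI criterion} \cite[Section 6]{Sj82}. Let $\phi(w;y,\xi)$ be a complex-valued real-analytic function near $(y_0;y_0,\xi_0)$, $\xi_0\neq0$. Suppose that $\phi=0$ and $\nabla_w\phi=-\xi$ at $w=y$, and that $\operatorname{Im}\phi\ge c|w-y|^2$ with $c>0$. Let $\chi$ be a smooth cutoff equal to $1$ near $y_0$. If $\langle f(w),\chi(w)e^{i\lambda\phi}\rangle$ decays exponentially as $\lambda\to+\infty$, uniformly for real $(y,\xi)$ near $(y_0,\xi_0)$, then $(y_0,\xi_0)\notin\WF_Af$.

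\smallskip
\noindent\textbf{The law of transversal reflection.} Let $u$ solve the wave equation near a point of $\R\times\Gamma$, where $\Gamma$ is a real-analytic hypersurface, and let $u|_{\R\times\Gamma}=0$ there. Consider a bicharacteristic that meets $\R\times\Gamma$ transversally at this point, and the reflected one. Then either both or neither of them lie in $\WF_\sigma u$. See \cite[Section 24.2]{Hor} for $\sigma=\infty$ and \cite{Sj80} for $\sigma=A$. The Sobolev version holds because, microlocally, the trace is the sum of the contributions of these two bicharacteristics, and each contribution is given by an elliptic Fourier integral operator of order zero associated with a canonical diffeomorphism (see \cite{SU09,SU13}).

\begin{proposition}\label{P:real}
Let $(y_0,\omega_0)\in\mathcal{W}$, and let $t_0\in\C$ be a simple root of the polynomial $t\mapsto P(y_0+t\omega_0)$. Then $t_0$ is real, $(y_0,\omega_0,t_0)$ is a collision, and $\mathcal{R}(y_0,\omega_0,t_0)\in\mathcal{W}$.
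\end{proposition}

\begin{proof}
\textbf{The root is real.} Suppose it is not. Since $\overline{t_0}$ is also a simple root, we may assume that $\operatorname{Im}(1/t_0)>0$. For real $(y,\xi)$ near $(y_0,\omega_0)$ put $\omega=\xi/|\xi|$. By the implicit function theorem, there is a real-analytic function $t=t(y,\xi)$ close to $t_0$ such that $P(z)=0$ for $z=y+t\omega$. Define
\[
\phi(w;y,\xi):=|\xi|\,\frac{(z-w)^2-t^2}{2t}=\xi\cdot(y-w)+\frac{|\xi|}{2t}\,(y-w)^2.
\]
The second expression shows that $\phi$ satisfies the conditions of the FBI criterion, and that $\operatorname{Im}\phi\ge c|w-y|^2$ for all $w\in\R^d$. The first expression and (\ref{E:complex_center}) show that $\langle f,e^{i\lambda\phi}\rangle=0$ for all $\lambda$. Inserting the cutoff $\chi$ changes this quantity by an exponentially small amount, uniformly for $y$ close to $y_0$. Thus $(y_0,\omega_0)\notin\WF_Af$, which is a contradiction.

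\textbf{The reflected ray is singular.} Now $x_0=y_0+t_0\omega_0$ and $\nu=\nabla P(x_0)$ are real, and $\omega_0\cdot\nu\ne0$ because the root is simple. So we have a collision, and near $x_0$ the real zeros of $P$ form an analytic hypersurface $\Gamma\subset S[f]$. The trace of the solution $u$ of (\ref{E:wave}) on the non-characteristic surface $\R\times\Gamma$ is zero, as one sees by convolving $f$ with radial mollifiers. For a real ray $(y,\omega)$, the bicharacteristic $t\mapsto(t,y+t\omega;-1,\omega)$ lies in $\WF_\sigma u$ exactly when $(y,\omega)\in\mathcal{W}$. It remains to apply the law of transversal reflection at $(t_0,x_0)$.
\end{proof}

\section{A criterion for being a cone}\label{S:criterion}

Let $P_m(v)=0$ and $\nabla P_m(v)\ne0$. The hyperplane tangent to $\{P=0\}$ at its point at infinity in the direction $v$ is
\[
\{x:\ x\cdot\nabla P_m(v)+P_{m-1}(v)=0\}.
\]
We call it an \textbf{asymptotic hyperplane}. For a cone, all of them pass through the vertex. The converse is false for general hypersurfaces, as the hyperboloid shows, but it is true for stationary ones.

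\begin{theorem}\label{T:criterion}
Let $f$ be any nonzero real compactly supported distribution, and let $a\in\R^d$. Then $P(x)=P_m(x-a)$ if and only if
\begin{equation}\label{E:concurrent}
a\cdot\nabla P_m+P_{m-1}=0.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Necessity.} The left side of (\ref{E:concurrent}) is the part of degree $m-1$ of $P(x+a)$.

\textbf{Sufficiency.} We first turn the divisibility of the $Q_k$ by $P$ into a sequence of differential equations in the unit ball. Consider the formal power series in $s$
\[
U(x,s):=\sum_{k\ge0}\frac{s^k}{k!}\,\langle f(y),(2x\cdot y-y^2)^k\rangle.
\]
The coefficient of $s^k$ has degree at most $k$ in $x$. It is divisible by $P$, since $2x\cdot y-y^2=x^2-(x-y)^2$. Hence $U=PF$, where $F$ contains only monomials $x^\beta s^k$ with
\begin{equation}\label{E:monomials}
k\ge|\beta|+m.
\end{equation}
Assign the weight $2k-|\beta|$ to $x^\beta s^k$. Let $U_j$ be the part of $U$ of weight $j$, and let $F_j$ be the part of $F$ of weight $j+m$. These are polynomials, $F_j=0$ for $j<m$, and
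\begin{equation}\label{E:graded}
U_j=\sum_{i=0}^mP_{m-i}F_{j-i}.
\end{equation}
The commuting operators $\mathcal{D}_i=\partial/\partial x_i-2sx_i$ raise the weight by one. Expanding $e^{sx^2}e^{-s(x-y)^2}$ in powers of $y$, we find
\begin{equation}\label{E:Uj}
U_j=(-1)^j\sum_{|\alpha|=j}\frac{\langle f,y^\alpha\rangle}{\alpha!}\,\mathcal{D}^\alpha1.
\end{equation}
Let $l$ be the lowest order of a nonzero moment of $f$. Since $\mathcal{D}^\alpha1$ equals $(-2sx)^\alpha$ plus terms of lower degree in $s$, the first nonzero $U_j$ is $U_l$. By (\ref{E:graded}), the first nonzero $F_j$ is $F_l$.

Define polynomials in a new variable $\xi\in\R^d$ by
\[
\rho_0=0,\qquad\rho_k(\xi)=\frac{(\xi^2-1)^{k-1}}{4^k\,(k-1)!}\quad(k\ge1).
\]
Writing $\partial_i=\partial/\partial\xi_i$, we have $2\partial_i\rho_{k+1}=\xi_i\rho_k$ for all $k\ge0$. Let $T:\R[x,s]\to\R[\xi]$ be the linear map given by $T(x^\beta s^k)=\partial^\beta\rho_k$. Then for every polynomial $G$,
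\begin{equation}\label{E:intertwine}
T(x_iG)=\partial_iTG,\qquad T(\mathcal{D}_iG)=-\xi_i\,TG.
\end{equation}
The first identity is clear. For the second, $T(\partial(x^\beta s^k)/\partial x_i)=\partial^\beta(\xi_i\rho_k)-\xi_i\partial^\beta\rho_k$ by the Leibniz rule, whereas $T(2x_ix^\beta s^{k+1})=\partial^\beta(\xi_i\rho_k)$.

We also need the following property of $T$:
\begin{itemize}
\item[($*$)] if $G\ne0$ is a combination of monomials $x^\beta s^k$ of one and the same weight, all with $k>|\beta|$, then $TG\ne0$.
\end{itemize}
To see this, write $G=\sum_ks^kG_k(x)$, where $G_k$ is homogeneous of degree $q_k$ and $2k-q_k$ is constant. We have
\[
T(s^kG_k)=(\xi^2-1)^{k-1-q_k}\bigl(C_k\,G_k(\xi)+(\xi^2-1)H_k(\xi)\bigr)
\]
with $C_k>0$ and a polynomial $H_k$. A nonzero homogeneous polynomial is not divisible by $\xi^2-1$, and the exponents $k-1-q_k$ are distinct. Therefore the nonzero terms cannot cancel.

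Put $w_j=TF_{l+j}$, so that $w_j=0$ for $j<0$. As $T1=0$, formulas (\ref{E:Uj}) and (\ref{E:intertwine}) give $TU_j=0$ for all $j$. Applying $T$ to (\ref{E:graded}), we get
\begin{equation}\label{E:pencil}
\sum_{i=0}^mP_{m-i}(\partial)\,w_{j-i}=0,\qquad j=0,1,2,\dots.
\end{equation}
By (\ref{E:monomials}), each $w_j$ is divisible by $(\xi^2-1)^{m-1}$. So its derivatives of order at most $m-2$ vanish on the boundary of the unit ball $B$.

Now assume (\ref{E:concurrent}). After translating $f$ we have $a=0$ and $P_{m-1}=0$. Suppose that $P\ne P_m$, and let $r\ge2$ be the smallest positive integer with $P_{m-r}\ne0$. Equations (\ref{E:pencil}) for $j=0$ and $j=r$ read
\[
P_m(\partial)w_0=0,\qquad P_m(\partial)w_r+P_{m-r}(\partial)w_0=0.
\]
Consequently,
\begin{align*}
\int_B\bigl(P_{m-r}(\partial)w_0\bigr)^2d\xi
&=-\int_BP_m(\partial)w_r\;P_{m-r}(\partial)w_0\,d\xi\\
&=-(-1)^r\int_BP_{m-r}(\partial)w_r\;P_m(\partial)w_0\,d\xi=0.
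\end{align*}
Each boundary term in this integration by parts contains a product $\partial^\alpha w_r\,\partial^\beta w_0$ with $|\alpha|+|\beta|=2m-r-1\le2m-3$. One of the two derivatives has order at most $m-2$, so all boundary terms vanish. We conclude that $T(P_{m-r}F_l)=P_{m-r}(\partial)w_0=0$. But $P_{m-r}F_l\neq0$, and its monomials have equal weights and satisfy $k-|\beta|\ge r$. This contradicts ($*$).
\end{proof}

The proof has a consequence that requires no regularity of the source. It is not needed for Theorem \ref{T:main}.

\begin{corollary}\label{C:sign}
If $f$ has a nonzero moment of order at most $m$, then $P(x)=P_m(x-a)$ for some $a\in\R^d$, and so the conjecture holds for $f$. This is the case if $f$ is an integrable function with $Pf\ge0$.
\end{corollary}

\begin{proof}
Since $l\ge m$ always, we have $l=m$. By (\ref{E:monomials}), $F_m=cs^m$ with $c\ne0$, and $F_{m+1}=2c\,s^{m+1}a\cdot x$ for some $a\in\R^d$. Hence $w_1=(a\cdot\xi)w_0$. Equations (\ref{E:pencil}) for $j=0,1$ now give $(a\cdot\nabla P_m+P_{m-1})(\partial)w_0=0$, and ($*$) yields (\ref{E:concurrent}). The conjecture follows from (\ref{E:decomposition}) and Proposition \ref{P:top}. Finally, if $Pf\ge0$, then $\langle f,P\rangle>0$.
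\end{proof}

\section{Locating the vertex}\label{S:vertex}

To apply Theorem \ref{T:criterion} we need a candidate for the point $a$. We construct it from the Zariski closure $Z$ of $\mathcal{W}$ in $\C^d\times\Sigma$.

\subsection{Complex singular rays}

The following proposition holds for every source. It is here that the reality of the roots in Proposition \ref{P:real} is essential.

\begin{proposition}\label{P:closure}
If $(y,\omega,t)$ is a collision and $(y,\omega)\in Z$, then $\mathcal{R}(y,\omega,t)\in Z$.
\end{proposition}

\begin{proof}
The collisions with $(y,\omega)\in Z$ form a quasi-affine algebraic set $\mathcal{C}$, on which $\mathcal{R}$ is a regular map. Since $t$ is a simple root, the projection $\pi:\mathcal{C}\to Z$ has finite fibers and, by the implicit function theorem, is a local analytic isomorphism.

Let $\mathcal{C}_0$ be an irreducible component of $\mathcal{C}$. Its image contains a nonempty open subset of $Z$. Thus the Zariski closure of $\pi(\mathcal{C}_0)$ is an irreducible component $Z_0$ of $Z$, and $\dim Z_0=\dim\mathcal{C}_0$. By Chevalley's theorem, $\pi(\mathcal{C}_0)$ contains a nonempty Zariski open subset of $Z_0$. Since $\mathcal{W}\cap Z_0$ is Zariski dense in $Z_0$, so is $\mathcal{W}\cap\pi(\mathcal{C}_0)$. Comparing dimensions, we see that $\pi^{-1}(\mathcal{W})\cap\mathcal{C}_0$ is Zariski dense in $\mathcal{C}_0$. By Proposition \ref{P:real}, $\mathcal{R}$ maps this set into $\mathcal{W}$. Hence $\mathcal{R}(\mathcal{C}_0)\subset Z$.
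\end{proof}

\subsection{The centroid of the singularities}

From now on $f$ has algebraic singularities, and $\sigma$ is as in Definition \ref{D:class}. By condition (1), $Z$ lies in finitely many admissible conormal varieties, and so $\dim Z\le d-1=\dim\Sigma$. By condition (2), the projection of $Z$ to the irreducible variety $\Sigma$ has Zariski dense image. Therefore there is a proper algebraic subset $E\subset\Sigma$ such that, over $\Sigma\setminus E$, this projection is an unramified covering with $N$ sheets, $1\le N<\infty$.

Locally the sheets are graphs of holomorphic maps $y_1(\omega),\dots,y_N(\omega)$. Their \textbf{support functions} are
\[
h_i(\omega):=\omega\cdot y_i(\omega).
\]
Since $\omega\cdot dy_i=0$, and by (\ref{E:admissible}),
\begin{equation}\label{E:support}
dh_i=y_i\cdot d\omega,\qquad|h_i(\omega)|\le C|\omega|.
\end{equation}

The next proposition is a form of the theorem of Chasles, according to which the centroid of the points of contact of parallel tangents does not depend on their direction (see \cite{Liouville}).

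\begin{proposition}\label{P:Chasles}
The point
\begin{equation}\label{E:centroid}
a:=\frac1N\sum_{i=1}^Ny_i(\omega)
\end{equation}
is real and is independent of $\omega\in\Sigma\setminus E$. In particular, $\sum h_i(\omega)=Na\cdot\omega$.
\end{proposition}

\begin{proof}
The function $H=\sum h_i$ is single-valued and holomorphic on $\Sigma\setminus E$. By (\ref{E:support}) and Riemann's extension theorem, it extends to $\Sigma$. It is odd, because $Z$ is invariant under $(y,\omega)\mapsto(y,-\omega)$. Hence $\sqrt{\xi^2}\,H(\xi/\sqrt{\xi^2})$ is a well-defined holomorphic function on $\{\xi^2\ne0\}$, bounded by $NC|\xi|$. It extends to $\C^d$ and is linear by Liouville's theorem. Write it as $Na\cdot\xi$. By (\ref{E:support}), the vector $\sum y_i-Na$ is orthogonal to $\omega$ and to $T_\omega\Sigma$, so it is zero. Finally, $a$ is real because $Z$ is invariant under complex conjugation.
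\end{proof}

\begin{theorem}\label{T:asymptotic}
If $f$ has algebraic singularities, then the centroid (\ref{E:centroid}) satisfies $a\cdot\nabla P_m+P_{m-1}=0$. Thus it lies on every asymptotic hyperplane of $\{P=0\}$.
\end{theorem}

The proof is given in Section \ref{S:proofs}.

\section{The main theorem and its consequences}\label{S:main}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorems \ref{T:asymptotic} and \ref{T:criterion}, $P(x)=P_m(x-a)$. The assertion follows, with $\Pi=P_m$, from (\ref{E:decomposition}) and Proposition \ref{P:top}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:classes}]
We verify the conditions of Definition \ref{D:class}. Note first that if a real-analytic hypersurface $\Gamma\subset\R^d$ lies in an admissible variety $M$, then the conormal bundle of $\Gamma$ lies in $N^*M$. This is clear at regular points of $M$, and these are dense in $\Gamma$.

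(a) Take $\sigma=A$, so that only condition (1) needs checking. If $D$ is an admissible domain, then $\WF_A\chi_D$ lies in the conormal bundle of $\partial D$. If $D$ is a polytope, then near a relatively interior point of a face the function $\chi_D$ is annihilated by the derivatives along that face. So $\WF_A\chi_D$ is conormal to the face there \cite[Theorem 8.6.1]{Hor}, and the complex affine hull of the face is admissible. Multiplication by $b_j$ does not enlarge these sets.

(b) Take $\sigma=1$. Applying to $b_j\chi_{D_j}$ a smooth vector field tangent to $\partial D_j$ gives an $L^2$ function. Thus $\WF_1(b_j\chi_{D_j})$ is conormal to $\partial D_j$, and condition (1) holds.

Let $\Gamma$ run over the distinct connected components of the boundaries $\partial D_j$. By analyticity, each of them meets the others in a nowhere dense subset. The gradient of $f$ is the sum of a bounded function and of the surface measures $J_\Gamma\nu_\Gamma\,dS$, where $\nu_\Gamma$ is a unit normal and the jump $J_\Gamma$ is continuous on $\Gamma$. As $f$ is not Lipschitz, some $J_\Gamma$ is nonzero throughout an open piece $\Gamma_0\subset\Gamma$ that avoids the other components. Then $f$ fails to be in $H^1$ near each point of $\Gamma_0$, so $\WF_1f$ contains the conormals of $\Gamma_0$. The Gauss map of the compact hypersurface $\Gamma$ has rank $d-1$ at a point farthest from the origin, and hence, by analyticity, on a dense subset of $\Gamma$. So the normals of $\Gamma_0$ fill a set with nonempty interior in $\mathbb{S}^{d-1}$, which gives condition (2).

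(c) Take $\sigma=0$. A nonzero polynomial is not square integrable in any open cone. Therefore $\WF_0f$ consists of all nonzero covectors at finitely many points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:uniqueness}]
Suppose that (2) or (3) fails. Taking the difference of the two sources, we get a source of type (a) or (b) with $S\subset S[f]$. By Corollary \ref{C:classes}, $S\setminus V$ lies in a harmonic cone. This set is dense in $S$, so (1) fails. Conversely, if $S\subset a+Y^{-1}(0)$, then the discontinuous source (\ref{E:example}) with $\varphi=\chi_{[0,1)}$ has zero data on $S$. Thus both (2) and (3) fail.
\end{proof}

\section{Proof of Theorem \ref{T:asymptotic}}\label{S:proofs}

A ray whose direction is close to the cone $\{P_m=0\}$, and which is not too close to the asymptotic hyperplane, meets $\{P=0\}$ far away. The reflection at that point is nearly the reflection in the asymptotic hyperplane. We will make this precise and sum over the sheets of $Z$. Some care is needed, because the sheets may branch and go to infinity over $\{P_m=0\}$.

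Fix an irreducible factor $G\in\R[x]$ of $P_m$, and let $X=\{v\in\Sigma:P_m(v)=0\}$. We work near the real point of $X$ provided for $G$ by Proposition \ref{P:top}. There $X$ coincides with $\Sigma\cap\{G=0\}$, and we can define on $X$ the holomorphic functions
\[
\kappa(v)=\sqrt{(\nabla P_m(v))^2}\neq0,\qquad n(v)=\frac{\nabla P_m(v)}{\kappa(v)},\qquad\psi(v)=-\frac{P_{m-1}(v)}{\kappa(v)}.
\]
The asymptotic hyperplane is $\{x\cdot n=\psi\}$, and our aim is to show that $a\cdot n=\psi$.

We have $n^2=1$ and, by Euler's identity, $n\cdot v=0$. So $n$ is tangent to $\Sigma$ and transversal to $X$, which is a smooth hypersurface of $\Sigma$ here. Therefore
\[
\omega=v\cos\theta+n(v)\sin\theta
\]
defines holomorphic local coordinates $(\theta,v)$ on $\Sigma$, in which $X=\{\theta=0\}$. (For $d=2$ the variable $v$ is absent.) Choose a base point $v_0\in X$ in this neighborhood that lies on no irreducible component of $E$ other than those contained in $X$. Then $E\subset\{\theta=0\}$ near $v_0$.

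Put $\theta=z^k$ with $k=N!$. The sheets become single-valued holomorphic functions $y_i(z,v)$ for small $z\ne0$ and $v$ near $v_0$. By (\ref{E:support}) the functions $h_i(z,v)$ are bounded, so they are holomorphic at $z=0$ as well. Write
\begin{equation}\label{E:Puiseux}
h_i(z,v)=c_{i0}(v)+\psi(v)z^k+\sum_{j\ge1}c_{ij}(v)z^j.
\end{equation}
Comparing the coefficients of $z^k$ in the identity $\sum h_i=Na\cdot\omega$, we obtain
\begin{equation}\label{E:defect}
N\,(a\cdot n-\psi)=\sum_{i=1}^Nc_{ik}.
\end{equation}
Let $I$ be the set of indices $i$ such that $c_{ij}\not\equiv0$ for some $j$ with $1\le j\le k$, and let $r_i$ be the smallest such $j$. Only indices from $I$ contribute to (\ref{E:defect}). Moving $v_0$ slightly, we may assume that $c_{ir_i}(v_0)\ne0$ for all $i\in I$.

Below, $O(z^j)$ denotes $z^j$ times a function holomorphic near $(0,v_0)$, and $O(\theta^j)$ means $O(z^{kj})$.

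\begin{proposition}\label{P:far}
Let $i\in I$ and $r=r_i$. For $(z,v)$ close to $(0,v_0)$ with $z\ne0$, the polynomial $P(y_i+t\omega)$ has exactly one nonzero root $t$ for which $\mu:=z^{r-k}/t$ lies in a fixed small disk about $0$. For this root $\mu=O(\theta)$, and $(y_i,\omega,t)$ is a collision. The reflected ray $(y',\omega')$ satisfies
\begin{equation}\label{E:reflected}
\omega'=v-\theta n+O(\theta^2),\qquad\omega'\cdot y'=h_i-2\psi\theta+O(\theta^2).
\end{equation}
\end{proposition}

\begin{proof}
The vector $\omega$ and its derivatives in $\theta$ and $v$ form a holomorphic frame. By (\ref{E:support}), the scalar products of $y_i$ with these vectors are $h_i$ and the corresponding derivatives of $h_i$. All of them are holomorphic at $z=0$, except possibly
\[
y_i\cdot\partial_\theta\omega=\partial_\theta h_i=\psi+z^{r-k}\Bigl(\frac rk\,c_{ir}+O(z)\Bigr).
\]
Hence $\tilde y:=z^{k-r}y_i$ is holomorphic near $(0,v_0)$.

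Let $\widetilde P(\xi,\tau)=\sum_j\tau^jP_{m-j}(\xi)=\tau^mP(\xi/\tau)$. With $1/t=\mu z^{k-r}$ we have
\[
t^{-m}P(y_i+t\omega)=\widetilde P(\omega+\mu\tilde y,\ \mu z^{k-r})=:\Phi(\mu).
\]
The function $\Phi$ is holomorphic in $(\mu,z,v)$ near $(0,0,v_0)$. Since $\nabla P_m(\omega)=\kappa\,\partial_\theta\omega+O(\theta)$, we get
\begin{align*}
\Phi(0)&=P_m(\omega)=\kappa\theta+O(\theta^2),\\
\Phi'(0)&=\tilde y\cdot\nabla P_m(\omega)+z^{k-r}P_{m-1}(\omega)\\
&=\kappa z^{k-r}(\partial_\theta h_i-\psi)+O(\theta)=\kappa\,\frac rk\,c_{ir}+O(z).
\end{align*}
Thus $\Phi'(0)\neq0$ at $(0,v_0)$. By the implicit function theorem, $\Phi$ has a unique small root $\mu(z,v)$, and this root is $\theta$ times a nonvanishing holomorphic function.

Let $t$ be the corresponding value for $z\neq0$. Put $x=y_i+t\omega$ and $\nu=t^{1-m}\nabla P(x)$. The derivatives of $\widetilde P$ in the next formulas are taken at the point $(\omega+\mu\tilde y,\mu z^{k-r})=(v,0)+O(\theta)$. Using $P(x)=0$, we find
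\begin{align*}
\nu&=\nabla_\xi\widetilde P=\kappa n+O(\theta),\\
x\cdot\nu&=-\partial_\tau\widetilde P=\kappa\psi+O(\theta),\\
\omega\cdot\nu&=t\,\frac{d\Phi}{dt}=-\mu\Phi'(\mu)=\Phi(0)+O(\theta^2)=\kappa\theta+O(\theta^2).
\end{align*}
The last line uses Taylor's formula for $\Phi$ at the root $\mu$. In particular, $\nu^2\ne0$ and $\omega\cdot\nu\ne0$, so we have a collision. The first formula in (\ref{E:reflected}) follows from (\ref{E:reflection}) and $\omega=v+\theta n+O(\theta^2)$. For the second, since $\omega\cdot x-t=h_i$,
\[
\omega'\cdot y'=\omega'\cdot x-t=h_i-2\,\frac{(\omega\cdot\nu)(x\cdot\nu)}{\nu^2}=h_i-2\psi\theta+O(\theta^2).\qedhere
\]
\end{proof}

\begin{proposition}\label{P:permutation}
There is a permutation $i\mapsto i'$ of $I$ such that $c_{i'k}=-c_{ik}$.
\end{proposition}

\begin{proof}
Let $i\in I$, and let $(y',\omega')$ be the reflected ray of Proposition \ref{P:far}. By (\ref{E:reflected}), the coordinates of $\omega'$ are
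\[
\theta'=-\theta\,(1+O(\theta)),\qquad v'=v+O(\theta^2).
\]
Put $\epsilon=\exp(\pi\sqrt{-1}/k)$. Then $\theta'=(z')^k$ for a holomorphic function $z'=\epsilon z\,(1+O(\theta))$.

By Proposition \ref{P:closure}, $(y',\omega')\in Z$. For $z\neq0$ we have $\omega'\notin E$, and so $y'=y_{i'}(z',v')$ for exactly one index $i'\in\{1,\dots,N\}$. This index is locally constant in $(z,v)$, and hence constant on the connected set $\{z\neq0\}$. The second formula in (\ref{E:reflected}) becomes
\[
h_{i'}(z',v')=h_i(z,v)-2\psi z^k+O(z^{2k}).
\]
Since $z'-\epsilon z$ and $v'-v$ are $O(z^{k+1})$, and $h_{i'}$ is holomorphic,
\[
h_{i'}(\epsilon z,v)=h_i(z,v)-2\psi z^k+O(z^{k+1}).
\]
Substitute (\ref{E:Puiseux}) into both sides. The terms containing $\psi$ cancel, because $\epsilon^k=-1$, and we are left with
\[
\epsilon^jc_{i'j}=c_{ij},\qquad 0\le j\le k.
\]
Thus $i'\in I$, $r_{i'}=r_i=:r$, and $c_{i'k}=-c_{ik}$.

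It remains to show that the map $i\mapsto i'$ is injective. The triple $(y',\omega',t)$ is a collision, and $(z')^{r-k}/t=(z'/z)^{r-k}\mu$ tends to zero with $z$. So $t$ is precisely the root that Proposition \ref{P:far} selects for the sheet $i'$ at the point $(z',v')$. The reflection at this root gives back the ray $(y_i(z,v),\omega)$. Hence, applying the above construction twice, we arrive at an index $i''$ and a point $(z'',v)$ with
\[
y_{i''}(z'',v)=y_i(z,v),\qquad(z'')^k=z^k,\qquad z''=\epsilon^2z\,(1+O(\theta)).
\]
The last two relations force $z''=\epsilon^2z$. Therefore $y_i(z,v)=y_{i''}(\epsilon^2z,v)$, so that $i''$ determines $i$. Since $i''$ is determined by $i'$, the map is injective.
\end{proof}

We can now finish the proof of Theorem \ref{T:asymptotic}. By Proposition \ref{P:permutation}, the sum in (\ref{E:defect}) equals its own negative. So $a\cdot n=\psi$, that is,
\[
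a\cdot\nabla P_m(v)+P_{m-1}(v)=0
\]
for all $v\in X$ near $v_0$. By homogeneity, the real polynomial $a\cdot\nabla P_m+P_{m-1}$ vanishes on a nonempty open subset of the complex hypersurface $\{G=0\}$. It thus has a common factor with $G$, and is divisible by $G$, since $G$ is irreducible over $\R$. This holds for every irreducible factor of $P_m$, and $P_m$ has no multiple factors. Hence the polynomial is divisible by $P_m$. Its degree is less than $m$, so it is zero. \qed

\section{Concluding remarks}\label{S:remarks}

\begin{itemize}
\item The conjecture for arbitrary compactly supported sources in dimensions $d\ge3$ is not proved here. Theorem \ref{T:criterion} and Propositions \ref{P:real} and \ref{P:closure} hold for all such sources, and the first of them reduces the conjecture to the identity (\ref{E:concurrent}). The assumption on the singularities is used only to establish this identity.

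\item Admissibility enters through the bound on $h_i$ in (\ref{E:support}), which makes the sum of the support functions linear and justifies the expansion (\ref{E:Puiseux}). It does not follow from compactness of the real locus. For example, the oval $y_1^2+y_2^4=1$ is not admissible. We do not know how to remove this condition.

\item The set $Z$ has to be taken in the complex domain even though $f$ is real. For a non-convex interface the number of real tangent hyperplanes with a given normal varies with the normal, and the centroid of the real points of contact is in general not constant. Complex reflection in an algebraic mirror plays a similar role in the study of polynomially integrable billiards \cite{BM,Glu}.
\end{itemize}

\end{document}
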